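# Design-free null tails of the likelihood ratio test for a variance component

Claude

*Autonomous unpublished manuscript*

**Abstract**

A variance component is commonly tested by comparing the restricted likelihood ratio statistic with an equal mixture of $\chi^2_0$ and $\chi^2_1$. The exact null law depends on the whole spectrum of the design, and trust in the mixture rests largely on simulation. This article determines how heavy the null tail can be when the error variance is unknown. For every design and sample size, the statistic is stochastically smaller than $\chi^2_2$, and two degrees of freedom are needed. Over designs with at least $d$ effective error degrees of freedom, we find the largest tail probability at $x$ up to a factor $1+O(d^{-1/2}+x^{-1/2})$. As $x,d\to\infty$, the mixture gives the correct worst-case size precisely when $x=o(d)$. The same bounds hold for profile likelihood confidence sets, uniformly in the parameter.

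## 1 Introduction

Many problems ask whether a large group of small effects is present at all. Examples include genetic variants acting on a trait, cluster effects in grouped data, and the nonlinear part of a penalized spline. The individual effects cannot be estimated accurately, so they are treated as random. This leads to the model

$$Y\sim\mathcal N\big(X\beta,\ \sigma^2(I_n+\tau K)\big),\tag{1}$$

where $K$ is a known positive semidefinite matrix and $\beta$, $\sigma^2>0$ and $\tau\ge0$ are unknown. The problem is to test

$$H_0:\tau=0\qquad\text{versus}\qquad H_1:\tau>0 .$$

The standard statistic is the restricted likelihood ratio $\Lambda$. It is usually referred to the mixture $\frac12\chi^2_0+\frac12\chi^2_1$, or to $\chi^2_1$ as a precaution. The limit theory behind this practice needs many nearly independent replicates and a fixed level. Applications often have neither, since $K$ may have a few dominant eigenvalues and multiplicity corrections push the level far into the tail.

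We ask how large $\mathbb P_0(\Lambda\ge x)$ can be when $X$, $K$ and $n$ are unrestricted. We show that it never exceeds $e^{-x/2}$. We then identify one explicit number, $d$, that governs the worst case, and obtain matching upper and lower bounds with the exact leading constant.

### 1.1 Related Work

Restricted likelihood is due to Patterson and Thompson (1971). The mixture limit comes from Chernoff (1954) and Self and Liang (1987), and Stram and Lee (1994) applied it to mixed models. Crainiceanu and Ruppert (2004) gave the spectral representation of the exact null law. It allows simulation for a given design and shows that the mixture can be inaccurate. Numerical studies, such as Greven et al. (2008), typically find the mixture conservative. We are not aware of a published tail bound for $\Lambda$ that holds for all designs. Universal inference (Wasserman et al., 2020) gives general finite-sample guarantees, but for a different statistic obtained by splitting the data.

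Our proof combines three known techniques. The first is counting upcrossings, introduced into testing by Davies (1977). The second is a change of measure at the crossing point, as in Siegmund (1985). The third is the method of Stein (1972). What makes them effective here is that, after the change of measure, the crossing point is unique and depends on a single quadratic form.

### 1.2 Organization

Section 2 introduces the statistic and bounds its tail by a bounded expectation. Section 3 treats nonzero null values. Section 4 gives the size guarantees and their optimality. Proofs are in the Appendix.

## 2 Restricted Likelihood

Let $N=n-\operatorname{rank}(X)$, and let the columns of $A$ be an orthonormal basis of the orthogonal complement of the column space of $X$. Choose the basis so that $A^\top KA=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. The contrasts $z=A^\top Y$ are then independent, with $z_i\sim\mathcal N(0,\sigma^2(1+\tau\lambda_i))$.

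We assume throughout that the $\lambda_i$ are not all equal, as otherwise $\tau$ is not identified from $z$. Profiling out $\sigma^2$ gives $\Lambda=\sup_{\tau\ge0}\ell(\tau)$, where

$$\ell(\tau)=-N\log\frac{\sum_i z_i^2/(1+\tau\lambda_i)}{\sum_i z_i^2}-\sum_i\log(1+\tau\lambda_i).\tag{2}$$

We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and

$$\psi(y)=y-1-\log y .$$

### 2.1 Challenges

Suppose that $d$ eigenvalues equal zero and the others equal one. As $N\to\infty$, the null tail at $x$ is at least $\mathbb P(\chi^2_d<d\zeta)$, where $\zeta\in(0,1)$ solves $d\,\psi(\zeta)=x$; see the proof of Theorem 4. Table 1 evaluates this probability at the 5% point of the mixture, $x=2.706$.

*Table 1: Limiting lower bound for the size of the nominal 5% test.*

| $d$ | 1 | 2 | 4 | 10 |
|---|---|---|---|---|
| Size | 0.126 | 0.100 | 0.082 | 0.069 |

A large sample alone therefore does not make the mixture safe. Moreover, for a general spectrum $\ell$ can have several local maxima and need not be close to a quadratic. A local expansion cannot give a uniform answer.

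### 2.2 Effective error degrees of freedom

Let $s_i=1-\lambda_{\min}/\lambda_i$, with $s_i=0$ when $\lambda_i=\lambda_{\min}$. Define

$$d(\lambda)=N-\frac{(\sum_i s_i)^2}{\sum_i s_i^2}.\tag{3}$$

By the Cauchy–Schwarz inequality, $1\le d(\lambda)\le N$.

**Remark 1.** *If $\lambda_{\min}=0$, then $d(\lambda)$ is the number of zero eigenvalues, which is the usual number of error degrees of freedom. If $\lambda_{\min}>0$, as for a genetic relationship matrix of full rank, then $d(\lambda)\ge\sum_i(s_i-\bar s)^2$. It is then of order $N$ whenever the ratios $\lambda_{\min}/\lambda_i$ have nonvanishing spread.*

For $x>0$ and $d\ge1$, define $\zeta\in(0,1)$ and $\epsilon=\epsilon(d,x)$ by

$$\psi(\zeta)=\frac xd,\qquad \epsilon=\frac{\sqrt{2/d}}{1-\zeta}.\tag{4}$$

The identity

$$\frac{\psi(y)}{(y-1)^2}=\int_0^1\frac{r\,dr}{1+r(y-1)}\tag{5}$$

gives $(1-\zeta)^2/2\le\psi(\zeta)\le(1-\zeta)^2/(2\zeta)$. It follows that

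$$\max\{\sqrt{2/d},\ x^{-1/2}\}\ \le\ \epsilon\ \le\ \sqrt{2/d}+x^{-1/2}.\tag{6}$$

### 2.3 From a rare event to a bounded expectation

Fix $x>0$. For $\tau>0$ define the deterministic functions

$$m=e^{x/N}\prod_i(1+\tau\lambda_i)^{1/N},\qquad y_i=\frac{m}{1+\tau\lambda_i},\qquad D=\sum_i(y_i-1),\qquad b_i=\frac{y_i-\bar y}{D}.$$

A bar denotes an average over $i$. Since $\sum_i\log y_i=x$, we have

$$D=x+\sum_i\psi(y_i)\ge x.\tag{7}$$

The function $q(\tau)=(m-1)/\tau$ tends to infinity as $\tau\downarrow0$. It is strictly decreasing, because $\tau^2q'(\tau)=1-\bar y<0$.

Let $G_1,\dots,G_N$ be independent $\chi^2_1$ variables, and put

$$\eta_i=G_i/\bar G,\qquad Q=N^{-1}\sum_i\lambda_i\eta_i .$$

Let $T$ solve $q(T)=Q$, with $T=\infty$ if there is no solution. Finally, let

$$\rho(\tau)=-\sum_i b_i(\tau)\,\eta_i .$$

**Theorem 1.** *We have $\rho(T)\le1$ on $\{T<\infty\}$. For every $x>0$,*

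$$\mathbb P_0(\Lambda\ge x)\le e^{-x/2}R(x),\qquad R(x)=\mathbb E\big[\rho(T)_+\,;\,T<\infty\big].$$

**Remark 2.** *The factor $R(x)$ is the mean of a variable in $[0,1]$, and each draw requires solving one monotone equation. The bound can thus be evaluated for a given design without simulating a rare event.*

## 3 Beyond the null value zero

The profile likelihood confidence set is

$$\mathcal C_x=\{\tau_0\ge0:\ \Lambda-\ell(\tau_0)<x\}.$$

Its coverage reduces to the problem of Section 2. Let $\tau_0$ be the true value, and divide $z_i$ by $(1+\tau_0\lambda_i)^{1/2}$. The variance ratios become

$$\frac{1+\tau\lambda_i}{1+\tau_0\lambda_i}=1+(\tau-\tau_0)\frac{\lambda_i}{1+\tau_0\lambda_i}=\frac{\tau}{\tau_0}\Big(1+\frac{\tau_0-\tau}{\tau}\cdot\frac1{1+\tau_0\lambda_i}\Big).$$

The profile likelihood is unaffected by a common factor in the variances. Hence $\sup_{\tau\ge\tau_0}\ell(\tau)-\ell(\tau_0)$ has the null law of $\Lambda$ for the eigenvalues $\lambda_i/(1+\tau_0\lambda_i)$. This transformation multiplies all $s_i$ by one constant, so $d(\lambda)$ is unchanged.

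For $\tau_0>0$, the quantity $\sup_{\tau\le\tau_0}\ell(\tau)-\ell(\tau_0)$ has the null law of $\Lambda$ for the eigenvalues $1/(1+\tau_0\lambda_i)$. For these eigenvalues, (3) equals

$$d'(\lambda)=N-\frac{\big(\sum_i(\lambda_{\max}-\lambda_i)\big)^2}{\sum_i(\lambda_{\max}-\lambda_i)^2}.$$

Neither $d(\lambda)$ nor $d'(\lambda)$ depends on $\tau_0$.

## 4 Theoretical properties

### 4.1 Size properties

The first result needs no condition on the design.

**Theorem 2.** *For every design and every $x>0$,*

$$\mathbb P_0(\Lambda\ge x)\le e^{-x/2}=\mathbb P(\chi^2_2\ge x).$$

*For every fixed design with $\lambda_{\min}=0$,*

$$\liminf_{x\to\infty}e^{x/2}\,\mathbb P_0(\Lambda\ge x)>0 .$$

Thus $e^{-\Lambda/2}$ is always a valid p-value. In contrast, the mixture and every $\chi^2_k$ with $k<2$ give oversized tests at sufficiently small levels, in every design with $\lambda_{\min}=0$. The next result shows how small the level must be for this to matter.

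**Theorem 3.** *There is an absolute constant $C$ such that, for all $d\ge1$, all $x>0$ and every design with $d(\lambda)\ge d$,*

$$\mathbb P_0(\Lambda\ge x)\le U(d,x):=\frac{\epsilon\,e^{-x/2}}{\sqrt{2\pi}}\,(1+C\epsilon),$$

*where $\epsilon=\epsilon(d,x)$ is defined in (4).*

**Remark 3.** *Nothing is assumed about the large eigenvalues. The estimator of $\tau$ need not be consistent, and the score need not be approximately normal. Since $\Lambda$ depends only on $z/\|z\|$, Theorems 1–3 hold for any spherically symmetric error law without an atom at zero.*

Combining these theorems with Section 3 and a union bound gives the following.

**Corollary 1.** *For every design and every $x>0$,*

$$\sup_{\beta,\sigma,\tau_0}\mathbb P(\tau_0\notin\mathcal C_x)\le\min\big\{2e^{-x/2},\ U(d(\lambda),x)+U(d'(\lambda),x)\big\}.$$

### 4.2 Least favorable designs

Let $\Pi(d,x)$ be the supremum of $\mathbb P_0(\Lambda\ge x)$ over all sample sizes and all designs with $d(\lambda)\ge d$.

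**Theorem 4.** *For every integer $d\ge1$ and every $x>0$,*

$$\Pi(d,x)\ \ge\ \mathbb P(\chi^2_d<d\zeta)\ \ge\ \frac{\epsilon\,e^{-x/2}}{\sqrt{2\pi}}\,(1-2\epsilon^2).$$

Theorems 3 and 4 match up to a factor $1+O(\epsilon)$. The example of Section 2.1 is therefore asymptotically least favorable as $d,x\to\infty$, at any relative rate.

To compare this with the mixture tail $\bar\Phi(\sqrt x)\sim e^{-x/2}/\sqrt{2\pi x}$, define

$$\kappa(r)=\frac{\sqrt{2r}}{1-\zeta_r},\qquad\text{where }\psi(\zeta_r)=r,\quad \zeta_r\in(0,1).$$

Then $\epsilon\sqrt x=\kappa(x/d)$. By (5), $\kappa$ increases strictly from $\kappa(0)=1$ to $\kappa(\infty)=\infty$. It equals 2 at $r_0\approx1.73$.

**Corollary 2.** *Let $x\to\infty$ and let the integer $d\to\infty$, with $x/d\to r\in[0,\infty]$. Then*

$$\Pi(d,x)\big/\bar\Phi(\sqrt x)\ \longrightarrow\ \kappa(r).$$

In this regime the usual calibrations behave as follows.

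1. The mixture has worst-case size $1+o(1)$ times its nominal level if and only if $x=o(d)$.
2. The $\chi^2_1$ calibration is eventually conservative for all designs in the class if $r<r_0$. It is eventually oversized for some design if $r>r_0$.
3. By Corollary 1, if $x=o(\min\{d(\lambda),d'(\lambda)\})$, the error of $\mathcal C_x$ is at most $(1+o(1))\,\mathbb P(\chi^2_1\ge x)$. This holds uniformly in $\tau_0\ge0$, including at and near the boundary.

## Discussion

We have determined the worst-case null tail of the restricted likelihood ratio statistic, including its leading constant. It depends on the design through the single number (3).

The results stop short of an exact formula at finite $d$ and $x$. We have not proved that $\Pi(d,x)=\mathbb P(\chi^2_d<d\zeta)$, and we have not computed the constant in Theorem 3. At a fixed level such as 5%, the explicit guarantees are those of Theorems 1 and 2. Models with further unknown variance components are not covered.

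## A Proofs of the main results

*Proof of Theorem 1.* A direct expansion, using $\sum_i\eta_i=N$, gives for every $\tau>0$

$$D(1-\rho)=\sum_i\eta_i\frac{(y_i-1)^2}{y_i}+\Big(N-\sum_i\frac{\eta_i}{y_i}\Big),\qquad \sum_i\frac{\eta_i}{y_i}=\frac{N(1+\tau Q)}{m}.\tag{8}$$

The bracket is nonnegative for $\tau\le T$ and vanishes at $\tau=T$. In particular $\rho(T)\le1$.

Under the parameter $\tau$, the direction $z/\|z\|$ has density $e^{\ell(\tau)/2}$ with respect to its null law, as one sees by integrating out the radius. Under that parameter we may also write $z_i^2=\sigma^2(1+\tau\lambda_i)G_i$. With $u_i=1/(1+\tau\lambda_i)$, the pair $(\ell(\tau),\ell'(\tau))$ then equals $(L(\tau),S(\tau))$, where

$$L(\tau)=N\log(1+\tau Q)-\sum_i\log(1+\tau\lambda_i),\qquad \tau S(\tau)=\sum_iu_i(1-\eta_i).$$

Now hold $G$ fixed and let $\tau$ vary. The equation $L(\tau)=x$ is equivalent to $1+\tau Q=m$, that is, to $\tau=T$. At this point

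$$\tau L'(\tau)=\sum_iu_i-\frac{N}{1+\tau Q}=\frac Dm>0,\qquad \tau S(\tau)=\frac{D\rho}{m}.$$

Thus $L$ is strictly increasing once it is positive, and $S/L'=\rho(T)$ where $L=x$.

Let $h\ge0$ be continuous with compact support in $(0,\infty)$. Since $\ell(0)=0$, the path $\ell$ crosses upwards every level in $(0,\Lambda)$. Hence

$$\int_0^\Lambda h(x)\,dx\le\int_0^\infty h(\ell(\tau))\,\ell'(\tau)_+\,d\tau .$$

Take null expectations, change the measure for each $\tau$, and substitute $x=L(\tau)$ for fixed $G$. This yields

$$\int h(x)\,\mathbb P_0(\Lambda>x)\,dx\le\mathbb E\int_0^\infty h(L)\,e^{-L/2}S_+\,d\tau=\int h(x)\,e^{-x/2}R(x)\,dx .$$

So $\mathbb P_0(\Lambda>x)\le e^{-x/2}R(x)$ for almost every $x$.

The integrand defining $R$ lies in $[0,1]$. It is continuous at a given $x$ unless $x=\lim_{\tau\to\infty}L(\tau)$, an event of probability zero because $Q$ has no atoms. Hence $R$ is continuous. Approaching $x$ from the left completes the proof. $\square$

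*Proof of Theorem 2.* The upper bound follows from $R\le1$.

Suppose that exactly $k\ge1$ eigenvalues vanish. As $\tau\to\infty$, $L(\tau)-k\log\tau$ converges almost surely to a finite variable $V$. Choose $a$ with $\mathbb P(1<a+V<2)>0$, and define $\tau$ by $k\log\tau=x+a$. The change of measure gives

$$e^{x/2}\,\mathbb P_0(\Lambda\ge x)\ge e^{x/2}\,\mathbb P_0(\ell(\tau)>x)=\mathbb E\big[e^{-(L(\tau)-x)/2};\,L(\tau)>x\big].$$

By Fatou's lemma, the lower limit as $x\to\infty$ is at least $e^{-1}\mathbb P(1<a+V<2)$. $\square$

*Proof of Theorem 3.* We show that $R(x)\le\epsilon/\sqrt{2\pi}+O(\epsilon^2)$. The difficulty is that the weights $b_i(T)$ depend on $\eta$.

Below, $\lesssim$ hides absolute constants. Since $R\le1$, we may assume that $\epsilon$ is smaller than a suitable absolute constant.

Fix $\tau_1<\infty$ and evaluate all functions of $\tau$ at $T\wedge\tau_1$. It suffices to bound $\mathbb E\rho_+$ uniformly in $\tau_1$, since $\mathbb E[\rho(T)_+;T<\tau_1]\uparrow R(x)$. Put

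$$B=\sum_ib_i^2,\qquad \Gamma=\sum_ib_i^2\eta_i,\qquad \Delta=\Gamma-B,\qquad c=\frac{\bar y}{D}-B,\qquad \theta=1+|\rho| .$$

**Step 1: pointwise bounds.** Lemma 1 in Section B gives

$$2B\le\epsilon^2,\qquad \frac2N\le\epsilon^2,\qquad \frac{y_{\max}}D\le\frac32\epsilon^2 .\tag{9}$$

Consequently $|b_i|\le\frac32\epsilon^2$ and $|c|\lesssim\epsilon^2$. By (8), $\rho\le1$ and

$$\sum_i\eta_i(y_i-1)^2\le y_{\max}D(1-\rho).$$

Since $b_i=(y_i-1)/D-1/N$, it follows that

$$\Gamma+|\Delta|\lesssim\epsilon^2\theta.\tag{10}$$

Let $\omega_i=\eta_i(1-1/y_i)\,\mathbb 1\{T<\tau_1\}$. By (8), $\sum_i\omega_i=0$. Hence, for a polynomial $k$, we may replace $k(b_i)$ by $k(b_i)-k(-1/N)$ in $\sum_i\omega_ik(b_i)$. As $b_i+1/N=(y_i-1)/D$, another use of (8) gives

$$\Big|\sum_i\omega_ik(b_i)\Big|\le\theta\sup_{|v|\le3\epsilon^2/2}|k'(v)|.\tag{11}$$

**Step 2: integration by parts.** Let $\mathcal D=(m/D)\,\tau\,d/d\tau$. From $\tau\,d\log y_i/d\tau=(y_i-\bar y)/m$ we get $\mathcal Dy_i=y_ib_i$ and $\mathcal DD=DB$. Therefore

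$$\mathcal Db_i=e_i+c\,b_i,\qquad\text{where } e_i=b_i^2-B/N.\tag{12}$$

The root $T$ is determined by $\sum_jG_j(1/y_j-1)=0$. At the root, with $G$ held fixed,

$$\mathcal D\sum_j\frac{G_j}{y_j}=-\frac{\bar G}{D}\sum_j\eta_j\Big(1-\frac{\bar y}{y_j}\Big)=\bar G .$$

Write $\partial_i=\partial/\partial G_i$. Implicit differentiation shows that, for any smooth $F$ and almost every $G$,

$$G_i\,\partial_i\big[F(T\wedge\tau_1)\big]=\omega_i\,\mathcal DF .$$

Let $a_i(\tau)$ be smooth functions with $\sum_ia_i=0$, and put $S_a=\sum_ia_i\eta_i$. Then

$$G_i\partial_iS_a=\eta_i\,(a_i-S_a/N)+\omega_iS_{\mathcal Da}.$$

For $f\in C^1$, apply Lemma 2 to $F_i=a_if(S_a)$. Its conditions hold because $T\wedge\tau_1=q^{-1}(Q\vee q(\tau_1))$ is a Lipschitz function of $\eta$ with values in a compact subset of $(0,\infty)$. We obtain

$$\mathbb E[S_af(S_a)]=2\,\mathbb E\Big[f(S_a)\sum_i\omega_i\mathcal Da_i+f'(S_a)\Big(\sum_ia_i^2\eta_i-\frac{S_a^2}N+S_{\mathcal Da}\sum_i\omega_ia_i\Big)\Big].\tag{13}$$

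Take $a=-b$, so that $S_a=\rho$. By (12), $S_{\mathcal Db}=\Delta-c\rho$. By (11),

$$\Big|\sum_i\omega_ib_i\Big|\le\theta,\qquad \Big|\sum_i\omega_i\mathcal Db_i\Big|\lesssim\epsilon^2\theta .$$

Hence (13) implies

$$\big|\mathbb E[\rho f(\rho)-2Bf'(\rho)]\big|\lesssim\mathbb E\Big[\epsilon^2\theta\,|f(\rho)|+\theta\,\big(|\Delta|+\epsilon^2|\rho|\big)\,|f'(\rho)|\Big].\tag{14}$$

**Step 3: second moments.** With $f(v)=v$, the bounds (9), (10) and (14) give $\mathbb E\rho^2\lesssim\epsilon^2(1+\mathbb E\rho^2)$. The variable $\rho$ is bounded and $\epsilon$ is small, so

$$\mathbb E\rho^2\lesssim\epsilon^2,\qquad \mathbb E\theta^2\lesssim1.\tag{15}$$

Next take $a=e$ and $f(v)=v$ in (13), so that $S_a=\Delta$. By (12), $\mathcal De_i$ is $k(b_i)$ minus its average over $i$, where

$$k(v)=2v\,(v^2+cv-B/N).$$

Using (9)–(11), we have

$$\Big|\sum_i\omega_i\mathcal De_i\Big|\lesssim\epsilon^4\theta,\qquad \Big|\sum_i\omega_ie_i\Big|\lesssim\epsilon^2\theta,\qquad \sum_ie_i^2\eta_i\le2\Gamma\max_ib_i^2+\frac{2B^2}N\lesssim\epsilon^6\theta,$$

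and

$$|S_{\mathcal De}|=\Big|2\sum_ib_i^2(b_i+c)(\eta_i-1)+\frac{2B\rho}{N}\Big|\lesssim\epsilon^2(\Gamma+B)+\epsilon^4|\rho|\lesssim\epsilon^4\theta .$$

Substituting these bounds and (10) into (13) gives

$$\mathbb E\Delta^2\lesssim\epsilon^6\,\mathbb E\theta^2\lesssim\epsilon^6.\tag{16}$$

**Step 4: normal comparison.** Let

$$f(v)=\int_0^1\Phi\Big(\frac{rv}{\epsilon\sqrt{1-r^2}}\Big)\,dr .$$

Then $f\in C^1$, $0\le f\le1$ and $0\le f'\le1/(\epsilon\sqrt{2\pi})$. Let $\xi$ be standard normal. Integrating the $r$-derivative of $\mathbb E(rv+\epsilon\sqrt{1-r^2}\,\xi)_+$ over $[0,1]$ gives

$$v_+-\frac{\epsilon}{\sqrt{2\pi}}=vf(v)-\epsilon^2f'(v).$$

Since $2B\le\epsilon^2$ and $f'\ge0$,

$$\mathbb E\rho_+-\frac{\epsilon}{\sqrt{2\pi}}\le\mathbb E[\rho f(\rho)-2Bf'(\rho)].$$

By (14)–(16) and the Cauchy–Schwarz inequality, the right side is at most a constant times $\epsilon^2+\epsilon^{-1}\epsilon^3$. Theorem 1 now gives the result. $\square$

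*Proof of Theorem 4.* Take $d$ eigenvalues equal to zero and $N-d$ equal to one, so that $d(\lambda)=d$. Set $\sigma=1$, and let $W\sim\chi^2_d$ be the sum of $z_i^2$ over the zero eigenvalues. By (2), as $N\to\infty$,

$$\ell(\tau)=d\log(1+\tau)-N\log\Big(1+\frac{\tau W}{\|z\|^2}\Big)\longrightarrow d\log(1+\tau)-\tau W$$

in probability. For $1+\tau=1/\zeta$, the limit exceeds $x=d\psi(\zeta)$ exactly when $W<d\zeta$. This proves the first inequality.

For the second, we may assume $\epsilon<1$. Put $a=d/2$, so that $\epsilon^2=1/(a(1-\zeta)^2)$. Substituting $W=d\zeta e^{-r}$ gives

$$\mathbb P(W<d\zeta)=\frac{a^ae^{-a}}{\Gamma(a)}\,e^{-x/2}\int_0^\infty\exp\{-a(r-\zeta+\zeta e^{-r})\}\,dr,$$

where $\Gamma(a)$ is the gamma function. Since $r-\zeta+\zeta e^{-r}\le(1-\zeta)r+r^2/2$, the integral is at least

$$\int_0^\infty e^{-a(1-\zeta)r}\Big(1-\frac{ar^2}2\Big)dr=\frac{1-\epsilon^2}{a(1-\zeta)} .$$

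By Stirling's inequality, the prefactor is at least $\sqrt{a/(2\pi)}\,e^{-1/(12a)}$. The claim follows from $1/a\le\epsilon^2$. $\square$

## B Auxiliary materials

**Lemma 1.** *If $d(\lambda)\ge d$, then (9) holds for every $\tau>0$.*

*Proof.* Write $y_{\max}=1+h$. Here $h>0$, because $\sum_i\log y_i=x>0$. With $w_i=\tau\lambda_i/(1+\tau\lambda_i)$, we have $y_{\max}-y_i=y_{\max}s_iw_i$. Therefore

$$\frac{\sum_i(y_i-1)^2}{h^2}\ge\min_{v\in\mathbb R}\sum_i(1-v\,s_iw_i)^2=N-\frac{(\sum_is_iw_i)^2}{\sum_is_i^2w_i^2}.$$

Let $\langle\cdot\rangle$ denote the average with weights proportional to $s_i$. Both $s_i$ and $w_i$ are nondecreasing in $\lambda_i$. Chebyshev's sum inequality thus gives

$$\langle sw^2\rangle\ge\langle s\rangle\langle w^2\rangle\ge\langle s\rangle\langle w\rangle^2 .$$

Equivalently,

$$\frac{(\sum_i s_iw_i)^2}{\sum_i s_i^2w_i^2}\le\frac{(\sum_i s_i)^2}{\sum_i s_i^2}.$$

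Hence $\sum_i(y_i-1)^2=dH^2$ for some $H\ge h$.

By (5), $\psi(y)/(y-1)^2$ is decreasing. As $y_i\le1+H$, this gives $\sum_i\psi(y_i)\ge d\,\psi(1+H)$. We also have the identity

$$\psi(\zeta)+\psi(1+H)=(1-\zeta)H+\psi\big(\zeta(1+H)\big).$$

Together with (7), these give $D\ge d(1-\zeta)H$. It follows that

$$B\le\frac{dH^2}{D^2}\le\frac{\epsilon^2}2,\qquad \frac hD\le\frac1{d(1-\zeta)}\le\frac{\epsilon^2}2 .$$

Finally, (6) and (7) give $1/D\le1/x\le\epsilon^2$ and $1/N\le1/d\le\epsilon^2/2$. $\square$

**Lemma 2.** *Let $F_1,\dots,F_N$ be Lipschitz functions of $\eta$ with $\sum_iF_i=0$. Then*

$$\mathbb E\sum_i\eta_iF_i=2\,\mathbb E\sum_iG_i\,\partial_iF_i .$$

*Proof.* The functions $F_i$ and $G_i\partial_iF_i$ are bounded. The $\chi^2_1$ density $p$ satisfies $(2g\,p(g))'=(1-g)p(g)$, and $g\,p(g)$ vanishes at zero and at infinity. Integration by parts gives

$$\mathbb E[(G_i-1)F_i]=2\,\mathbb E[G_i\partial_iF_i].$$

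Sum over $i$ and use $\sum_iF_i=0$. The claim follows because $G_i=\bar G\eta_i$, where $\bar G$ has mean one and is independent of $\eta$. $\square$
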